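\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\fg{\mathfrak{g}}
\def\fsl{\mathfrak{sl}}
\def\osp{\mathfrak{osp}}
\def\kk{\Bbbk}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CC{\mathcal{C}}
\def\MM{\mathcal{M}}
\def\HH{\mathcal{H}}
\def\sV{\mathsf{V}}
\def\ot{\otimes}
\def\vp{\varphi}
\def\e{\epsilon}
\def\Sg{\Sigma}
\def\bnu{\boldsymbol{\nu}}
\def\bh{\mathbf{h}}
\def\rev{\rho_{\bar 0}}
\def\rodd{\rho_{\bar 1}}
\def\id{\mathrm{id}}
\def\tp{\operatorname{top}}

\begin{document}

\title{Thurston norm bounds for link polynomials of Lie superalgebras}
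\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lie superalgebra of type I with $\vp$ odd positive roots assigns to a link,
colored by typical representations, a polynomial in $q$ and in one further
variable for each component. We prove that its Newton polytope in these further
variables lies in $\vp/2$ times the dual unit ball of the Thurston norm. This
extends the genus bound of Garoufalidis and L\'opez Neumann from one cohomology
class to all of them. The bound is attained on every fibered face, where the
extreme coefficient is, up to a unit, the quantum invariant of the even part of
the superalgebra. For $\fsl(2|1)$ this is the colored Jones polynomial. We also
prove, for all these superalgebras, that the top coefficient for the smallest
typical representation is multiplicative under Murasugi sums.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
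}

\section{Introduction}

\subsection{Motivation}

The degree of the Alexander polynomial bounds the genus of a knot from below.
McMullen~\cite{McM} showed that this is one case of a more general fact: the
Newton polytope of the multivariable Alexander polynomial bounds the Thurston
norm~\cite{Th} of every cohomology class.

Lie superalgebras of type I give quantum invariants with a similar behavior. Let
$\fg$ be $\fsl(m|n)$ with $m\neq n$, or $\osp(2|2n)$, and let $\vp$ be the number
of its odd positive roots. The even part of $\fg$ is $\fg_0\oplus\C$ with $\fg_0$
semisimple. A typical module $V=V(\nu,a)$ depends on a dominant weight $\nu$ of
$\fg_0$ and on a continuous parameter $a$, and it gives a knot polynomial
$J_{K,V}$ in $q$ and $t=q^{2a}$. Garoufalidis and L\'opez
Neumann~\cite[Thm.1.1]{GLN} proved that
\be
\label{gbound}
\deg_t J_{K,V}\leq 2\vp\cdot\mathrm{genus}(K),
\ee
after earlier work on $\fsl(2|1)$ in~\cite{KT,GHKKW}. Their version for
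links~\cite[Thm.1.5]{GLN} uses the same module on all components, and so concerns
only the class dual to a Seifert surface. The link invariants of Geer and
Patureau-Mirand~\cite{GP}, however, have one variable for each component, and one
can ask whether they bound the whole norm.

One can also ask what the extreme coefficients are. For the Links--Gould
polynomial, which is the case $\fg=\fsl(2|1)$ and $\nu=0$, the top coefficient is
a power of $q$ on fibered links~\cite{LNV:plumbing} and is multiplicative under
Murasugi sums~\cite{LNV:plumbing,ALNV}. It is observed in~\cite{ALNV} that both
properties fail for higher colors. In this paper we prove the bound for the whole
norm, and we compute the extreme coefficient of a fibered class for all $\fg$ and
all colors.

\subsection{Our results}

Let $L\subset S^3$ be an oriented link with $\ell\geq 2$ components and exterior
$E$. The meridians identify $H_1(E;\R)$ with $\R^\ell$. Let $x$ be the Thurston
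norm on $H^1(E;\R)$. Coloring the $i$th component by $V(\nu_i,a_i)$ gives a
Laurent polynomial
$$
M_L^{\bnu}=\sum_{\bh} c_{\bh}(q)\,t_1^{h_1}\cdots t_\ell^{h_\ell},
\qquad t_i=q^{2a_i},
$$
whose normalization is fixed in Section~\ref{sec.link}. Let
$\deg_\phi M_L^{\bnu}$ be the difference between the largest and the smallest
value of $\phi(\bh)$ with $c_{\bh}\neq 0$.

\begin{theorem}
\label{thm.norm}
For all $\fg$, $L$ and $\bnu=(\nu_1,\dots,\nu_\ell)$, and all $\phi\in H^1(E;\R)$,
every exponent $\bh$ of $M_L^{\bnu}$ satisfies $\phi(\bh)\leq\frac{\vp}{2}x(\phi)$.
In particular,
\be
\label{nbound}
\deg_\phi M_L^{\bnu}\leq \vp\cdot x(\phi).
\ee
\end{theorem}

Taking $\phi=(1,\dots,1)$ and equal colors gives~\cite[Thm.1.5]{GLN}. Taking the
union of a knot and its meridian, with $\phi=(1,0)$, gives~\eqref{gbound}. For
$\fg=\fsl(2|1)$, Garoufalidis and Yu~\cite{GY} showed that at $q=1$ the invariant
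is a nonzero multiple of the square of the Alexander polynomial. In that case
Theorem~\ref{thm.norm} therefore contains McMullen's inequality for links in
$S^3$, and by~\cite{OS} it is an equality for non-split alternating links. It is
strictly stronger than McMullen's inequality, since a higher color detects the
genus of the Conway knot~\cite{GL}.

Our second result shows that~\eqref{nbound} is sharp for every $\fg$ and every
color. Write $\langle L\rangle_{\bnu}$ for the Reshetikhin--Turaev invariant of
$\fg_0$ with colors $\nu_i$, normalized so that an unknot has its quantum
dimension. Put $\gamma=mn(n-m)/2$ for $\fsl(m|n)$ and $\gamma=2n^2$ for
$\osp(2|2n)$.

\begin{theorem}
\label{thm.fibered}
\textup{(a)} Let $\phi$ be the class of a fibration $E\to S^1$, and let
$\bh_\phi\in H_1(E;\R)$ be the linear functional that agrees with $x$ near $\phi$.
The coefficient of $M_L^{\bnu}$ at the exponent $\frac{\vp}{2}\bh_\phi$ is
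$$
\pm q^{r}\,\langle L\rangle_{\bnu}\neq 0\qquad\text{for some } r\in\Q .
$$
Hence~\eqref{nbound} is an equality for $\phi$.

\textup{(b)} Let $K$ be a $0$-framed fibered knot of genus $g$. Obtain its fiber
from a disk by plumbing and deplumbing Hopf bands, and let $n_-$ be the net number
of negative bands used. The coefficient of $t^{\vp g}$ in $J_{K,V(\nu,a)}$ is
\be
\label{topknot}
(-1)^{\vp n_-}\,q^{2\gamma(g-n_-)}\,
\frac{\langle K\rangle_\nu}{\langle\mathrm{unknot}\rangle_\nu}.
\ee
\end{theorem}

The integer $n_-$ is the enhancement of the Milnor number~\cite{NR}. For
$\fsl(2|1)$, formula~\eqref{topknot} says that the top coefficient of a colored
Links--Gould polynomial of a fibered knot is a power of $q$ times the colored
Jones polynomial. This explains the failure of monicity noted in~\cite{ALNV} and
gives a fibering obstruction for each color. As a check, the $V_2$-polynomials of
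the $(2,3)$ and $(2,5)$ torus knots listed in~\cite{GL} have top coefficients
$$
q\,(q+q^3-q^4)\qquad\text{and}\qquad q^2\,(q^2+q^4-q^5+q^6-q^7)
$$
in the conventions used there. The factors in parentheses are the Jones
polynomials.

From now on, surfaces are compact, oriented and without closed components. For a
surface $\Sg\subset S^3$, let $\tp_\fg(\Sg)$ be the coefficient of
$t^{\vp(1-\chi(\Sg))/2}$ in $J_{\partial\Sg,V(0,a)}$.

\begin{theorem}
\label{thm.murasugi}
For every $\fg$, if $\Sg$ is a Murasugi sum of $\Sg_1$ and $\Sg_2$, then
$$
\tp_\fg(\Sg)=\tp_\fg(\Sg_1)\,\tp_\fg(\Sg_2).
$$
\end{theorem}

For $\fsl(2|1)$ this is the main theorem of~\cite{ALNV}, and an analogue at roots
of unity is in~\cite{LNV:Murasugi}. Proposition~\ref{prop.front} below is a version
that holds for all colors.

The proofs have four steps.

\noindent$\bullet$
We start from the observation of~\cite{GLN,LNV:genus} that the quantum group acts
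on $V\ot V^*$ by polynomials in $\e=t^{-1}$. We express it through a deformation of
one defining relation, which still makes sense at $\e=0$.

\noindent$\bullet$
A norm-minimizing surface extends to a Seifert surface of a highly twisted cable,
and the twisting isolates one term of the cabling formula. This proves
Theorem~\ref{thm.norm}. The reduction to cables is modeled on the one used by
Ozsv\'ath and Szab\'o~\cite{OS} for link Floer homology.

\noindent$\bullet$
At $\e=0$, representations of $\fg_0$ can move freely on a Seifert surface. A
grading argument replaces a Murasugi summand by a single $\fg_0$-morphism, which
proves Theorem~\ref{thm.murasugi}.

\noindent$\bullet$
For a Hopf band this morphism is explicit. As in~\cite{LNV:plumbing}, we then
reach all fiber surfaces through the theorem of Giroux and Goodman~\cite{GG}. This
proves Theorem~\ref{thm.fibered}.

\subsection{Further directions}

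The best possible statement would be that, for every link and every class, some
color makes~\eqref{nbound} an equality. For knots this
is~\cite[Question~1.4]{GLN}, and a positive answer would imply that finite type
invariants detect the unknot. We neither prove nor disprove it.
Theorem~\ref{thm.fibered} settles it for fibered classes. For a knot,
Equation~\eqref{topZ} reduces it to the nonvanishing of the invariant $Z(\Sg,s)$ of
Section~\ref{sub.webs}, which no longer involves $t$.

\section{Classical and quantum Lie superalgebras}

We recall what we need from~\cite{Kac,Yamane,GP}, in the conventions of~\cite{GLN}.

\subsection{Roots}

Let $\alpha_i$ be the distinguished simple roots. Exactly one of them is odd, and
we call it $\alpha_\circ$. The bilinear form is nondegenerate and is normalized by
$(\varepsilon_i,\varepsilon_j)=\delta_{ij}=-(\delta_i,\delta_j)$. Let $\xi$ be the
weight with $(\xi,\alpha_\circ)=1$ that is orthogonal to the other simple roots.
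The \emph{degree} of a weight $\mu$ is $(\xi,\mu)$. Even roots have degree $0$, and
the $\vp$ roots in the set $\Phi^+_{\bar1}$ of odd positive roots have degree $1$.
We identify the weights of $\fg_0$ with the weights of degree $0$.

Let $\rev$ and $\rodd$ be the half-sums of the even and the odd positive roots, and
put $\rho=\rev-\rodd$. The weight $\rodd$ is orthogonal to the even roots, and
\be
\label{rho}
2(\rodd,\rodd)=\gamma\neq0,\qquad
\rodd=\frac{\vp}{2(\xi,\xi)}\,\xi,\qquad (\xi,2\rho)=-\vp .
\ee

\subsection{Quantum supergroups}

Let $\kk=\bigcup_{D\geq 1}\C(q^{1/D})$. The Hopf superalgebra $U=U_q(\fg)$ has
generators $E_i,F_i,K_i^{\pm1}$, of which only $E_\circ$ and $F_\circ$ are odd. The
$K_i$ commute, and
$$
K_iE_j=q^{(\alpha_i,\alpha_j)}E_jK_i,\qquad K_iF_j=q^{-(\alpha_i,\alpha_j)}F_jK_i,
\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},
$$
where $q_i$ is a power of $q$ and $q_\circ=q$. The remaining relations are
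homogeneous, and each involves only the $E_i$ or only the $F_i$. The $K_i$ are
group-like, and
\be
\label{hopf}
\begin{aligned}
\Delta E_i&=E_i\ot K_i+1\ot E_i, & S(E_i)&=-E_iK_i^{-1},\\
\Delta F_i&=F_i\ot1+K_i^{-1}\ot F_i, & S(F_i)&=-K_iF_i .
\end{aligned}
\ee
Let $U^+$ and $U^-$ be generated by the $E_i$ and by the $F_i$. Let $U_0$ be
generated by all the generators except $E_\circ$ and $F_\circ$. All modules have
finite rank and are graded by weights, with $K_i$ acting by $q^{(\alpha_i,\mu)}$ in
weight $\mu$.

\subsection{The braiding}

These modules form a ribbon category. The braiding is $\tau\HH\Theta$, where $\tau$
is the super flip, $\HH$ acts by $q^{(\mu,\mu')}$ in weight $\mu\ot\mu'$, and
$$
\Theta=\sum_\eta\Theta_\eta,\qquad \Theta_\eta\in U^+_\eta\ot U^-_{-\eta},\qquad
\Theta_0=1\ot1 .
$$
One of the defining properties of $\Theta$ is
\be
\label{theta}
[1\ot E_i,\Theta]=\Theta\,(E_i\ot K_i)-(E_i\ot K_i^{-1})\,\Theta .
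\ee
The left duality maps $V^*\ot V\to\mathbf 1$ and $\mathbf 1\to V\ot V^*$ are those
of super vector spaces. The right evaluation $V\ot V^*\to\mathbf 1$ involves
$K_{2\rho}$, and the right coevaluation involves $K_{2\rho}^{-1}$. On a module of
highest weight $\lambda$ the twist is $q^{(\lambda,\lambda+2\rho)}$.

The terms $\Theta_\eta$ with $\eta$ of degree $0$ define the braiding of
$U_0$-modules. Let $\CC_0$ be the ribbon category of purely even $U_0$-modules
concentrated in degree $0$. This is the usual semisimple category of
$U_q(\fg_0)$-modules. We write $W_\nu$ for its simple objects, $\theta_\nu$ for
their twists, and $\langle s\rangle$ for the evaluation of a $\CC_0$-colored ribbon
graph $s$.

\subsection{Kac modules}

Let $a$ be a nonconstant affine function, with rational coefficients, of some
indeterminates, and adjoin the required powers of $q$ to $\kk$. Shift the weights
of $W_\nu$ by $\rodd+a\xi$, let $E_\circ$ act by zero, and induce to $U$. The
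result is the Kac module $V(\nu,a)$, of highest weight $\nu+\rodd+a\xi$. Our $a$
differs from that of~\cite{GLN} by an additive constant, which only multiplies $t$
by a power of $q$. We use the following standard facts~\cite{Kac,GP}.

\begin{enumerate}
\item[(K1)] $V(\nu,a)$ is simple and has quantum dimension zero. Its
supercharacter is
$$
e^{\rodd+a\xi}\operatorname{ch}W_\nu\prod_{\beta\in\Phi^+_{\bar1}}(1-e^{-\beta}).
$$
Up to parity, its dual is $V(\nu^*,-a)$, where $W_{\nu^*}=W_\nu^*$.
\item[(K2)] A tensor product of Kac modules whose parameters have a nonconstant
sum is a direct sum of Kac modules and their parity shifts.
\item[(K3)] The twist of $V(\nu,a)$ is $\theta_\nu\,q^{(\xi,\xi)a^2-\gamma/2}$.
\item[(K4)] Consider a strand colored by a simple module of highest weight
$\lambda$, and a $0$-framed meridian colored by $V$, with linking number $\pm1$.
The meridian acts by the supercharacter of $V$ evaluated at
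$e^\mu\mapsto q^{\pm2(\mu,\lambda+\rho)}$.
\end{enumerate}

Fix a basis of $V(\nu,a)$ consisting of monomials in the $F_i$ applied to the
highest weight vector. The matrices of the $F_i$ and of the even $E_i$ have entries
in $\kk$. Commuting $E_\circ$ past a monomial produces one factor $K_\circ^{\pm1}$,
so~\cite[Lem.4.2]{GLN}
\be
\label{entries}
\text{the matrix of $E_\circ$ has entries in }\kk\,q^a+\kk\,q^{-a}.
\ee

\section{Link polynomials}
\label{sec.link}

\subsection{The multivariable invariant}

For $\lambda=\nu+\rodd+a\xi$, the modified dimension of $V(\nu,a)$ is
\be
\label{mdim}
d(\nu,a)=\frac{\dim_qW_\nu}
{\prod_{\beta\in\Phi^+_{\bar1}}
\bigl(q^{(\lambda+\rho,\beta)}-q^{-(\lambda+\rho,\beta)}\bigr)}
=\dim_qW_\nu\cdot t^{-\vp/2}\bigl(1+O(t^{-1})\bigr).
\ee
The second equality uses $(\nu+\rev,\rodd)=0$. Let $L$ be a framed oriented link
with linking matrix $(l_{ij})$, and color $L_i$ by $V(\nu_i,a_i)$. Cutting $L_i$
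open gives a $(1,1)$-tangle, which acts by a scalar $c_i(L)$. By~\cite{GP,GPT},
$$
F'(L)=d(\nu_i,a_i)\,c_i(L)
$$
does not depend on the cut. The same is true for ribbon graphs cut along a typical
edge. We define
\be
\label{Mdef}
M_L^{\bnu}(t_1,\dots,t_\ell)=q^{-(\xi,\xi)\sum_{i,j}l_{ij}a_ia_j}\,F'(L).
\ee
By (K3), a change of framing multiplies $M_L^{\bnu}$ by a power of $q$. If all
components are colored by $V$ and $\sum l_{ij}=0$, then $J_{L,V}=c_1(L)$.

The prefactor in~\eqref{Mdef} cancels the part of $\HH$ that is quadratic in the
$a_i$. By~\eqref{entries}, all that remains of the crossings, cups and caps has
entries in $\kk[t_1^{\pm1/4},\dots,t_\ell^{\pm1/4}]$. So $M_L^{\bnu}$ is a Laurent
polynomial divided by a polynomial in $t_i$ alone, for each $i$. If $\ell\geq2$ it
is therefore a Laurent polynomial, as in~\cite{GP}.

By (K1), $M_L^{\bnu}$ vanishes on split links. Also by (K1), reversing $L_i$
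replaces $(\nu_i,t_i)$ by $(\nu_i^*,t_i^{-1})$, up to an overall sign.

\subsection{Cabling}
\label{sub.cable}

Fix positive integers $k_1,\dots,k_\ell$, and put $n_i=\sum_jl_{ij}k_j$. Let $L'$
consist of $k_i$ parallel copies of each $L_i$, taken along the framing. Color one
copy of $L_i$ by $V(\nu_i,a)$ and the others by $V(0,a)$. Below, $q^\ast$ denotes a
rational power of $q$.

\begin{lemma}
\label{lem.cable}
We have
\be
\label{cable}
M_{L'}(t,\dots,t)=\sum_{(\bnu',e)}\pm q^\ast\,t^{\sum_ie_in_i}\,
M_L^{\bnu'}\bigl(q^{2e_1/(\xi,\xi)}t^{k_1},\dots,q^{2e_\ell/(\xi,\xi)}t^{k_\ell}\bigr).
\ee
The sum runs over a finite list that does not depend on the framing, and
$e_i\in\frac\vp2(k_i-1)-\Z_{\geq0}$. Exactly one term has $e_i=\frac\vp2(k_i-1)$ for
all $i$, and that term has $\bnu'=\bnu$.
\end{lemma}

\begin{proof}
By (K1) and (K2), the summands of $V(\nu,a)\ot V(0,a)^{\ot(k-1)}$ correspond to the
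simple $U_0$-summands of the top degree part of $V(\nu,a)$ tensored with
$V(0,a)^{\ot(k-1)}$. A summand lying $j$ degrees below the top has highest weight
$\nu'+k(\rodd+a\xi)-j\xi/(\xi,\xi)$. By~\eqref{rho} it gives $V(\nu',b)$, where
$$
b=ka+e/(\xi,\xi),\qquad e=\tfrac\vp2(k-1)-j .
$$
For $j=0$ there is a single summand, and it has $\nu'=\nu$.

Inserting these decompositions writes $F'(L')$ as a signed sum of the invariants
$F'(L)$ with colors $V(\nu_i',b_i)$. The entries of the linking matrix of $L'$ add
up to $\sum l_{ij}k_ik_j$, and
$$
(\xi,\xi)\sum_{i,j} l_{ij}b_ib_j-(\xi,\xi)\,a^2\sum_{i,j} l_{ij}k_ik_j
\in 2a\sum_ie_in_i+\Q .
$$
Now apply~\eqref{Mdef}.
\end{proof}

\section{Proof of the Thurston norm bound}

\subsection{Algebraic bound}

For scalars $y,z$, let $U_{y,z}$ have the same presentation as $U$, except that
$$
[E_\circ,F_\circ]=\frac{yK_\circ-zK_\circ^{-1}}{q-q^{-1}} .
$$
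Thus $U_{1,1}=U$. The formulas~\eqref{hopf} define homomorphisms
$U_{y,w}\to U_{y,z}\ot U_{z,w}$ and anti-homomorphisms $U_{y,z}\to U_{z,y}$. Only the
new relation needs checking, and it follows from
\begin{align*}
(yK-zK^{-1})\ot K+K^{-1}\ot(zK-wK^{-1})&=y\,K\ot K-w\,K^{-1}\ot K^{-1},\\
S(yK-zK^{-1})&=-(zK-yK^{-1}),
\end{align*}
where $K=K_\circ$. Such a family of algebras is a cogroupoid in the sense
of~\cite{Bichon}.

Let $\MM_{y,z}$ be the category of $U_{y,z}$-modules with rational weights that are
free over the ground ring. In this section the ground ring is $\kk[\e]$ and
$y,z\in\{1,\e\}$. We have tensor products $\MM_{y,z}\times\MM_{z,w}\to\MM_{y,w}$,
and the dual of an object of $\MM_{y,z}$ lies in $\MM_{z,y}$. Since $S^2$ is still
conjugation by $K_{2\rho}$, the four duality maps are given by the same formulas as
before.

We can therefore evaluate planar diagrams whose regions carry labels, where an
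upward strand colored in $\MM_{y,z}$ has $y$ on its left and $z$ on its right. The
value is invariant under planar isotopy. The category $\MM_{1,1}$ is also ribbon,
with the same duality maps.

\begin{lemma}
\label{lem.alg}
Put $\e=t^{-1}$. In $V(\nu,a)$, replace $E_\circ$ and $K_\circ$ by $q^{-a}E_\circ$
and $q^{-a}K_\circ$, and subtract $a\xi$ from all weights.
\begin{enumerate}
\item The $\kk[\e]$-span of the monomial basis is an object $\sV_\nu$ of
$\MM_{1,\e}$.
\item After extending scalars, $\sV_\nu\ot\sV_{\nu'}^*$ equals the $U$-module
$V(\nu,a)\ot V(\nu',a)^*$.
\item The left duality maps of $V(\nu,a)$ and $\sV_\nu$ agree. The right
coevaluation of $V(\nu,a)$ is $t^{\vp/2}$ times that of $\sV_\nu$, and the right
evaluation is $t^{-\vp/2}$ times that of $\sV_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from~\eqref{entries}. On $V(\nu,a)$ the generators
$(E_\circ,F_\circ,K_\circ)$ act as $(q^a,1,q^a)$ times their actions on $\sV_\nu$.
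By~\eqref{hopf}, on $V(\nu',a)^*$ they act as $(1,q^a,q^{-a})$ times their actions
on $\sV_{\nu'}^*$. These factors cancel in $\Delta E_\circ$, $\Delta F_\circ$ and
$\Delta K_\circ$, which proves (2). Finally, the two actions of $K_{2\rho}$ differ by
$q^{a(\xi,2\rho)}=t^{-\vp/2}$, which proves (3).
\end{proof}

\subsection{Seifert surface argument}

Let $\deg^+$ denote the largest exponent of $t$ in the expansion at $t=\infty$. The
next statement is a one-sided form of~\cite[Thm.1.5]{GLN} that allows different
weights $\nu_i$.

\begin{proposition}
\label{prop.seifert}
Let $\Sg\subset S^3$ be a surface, possibly disconnected. Give $L=\partial\Sg$ the
surface framing and the colors $V(\nu_i,a)$. Then
$$
c_1(L)=t^{\vp(1-\chi(\Sg))/2}\,P(\e)\qquad\text{with } P\in\kk[\e].
$$
Hence $\deg^+M_L^{\bnu}(t,\dots,t)\leq-\frac\vp2\chi(\Sg)$, and the coefficient in
that degree is $\dim_qW_{\nu_1}\cdot P(0)$.
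\end{proposition}

\begin{proof}
Present $\Sg$ as a union of disks and bands. At a base point on $L_1$ attach one
more band, the \emph{tail}, running up to infinity. The boundary is then the cut
link with one end bent upward, so its invariant is $c_1(L)$ times the left
coevaluation.

Turn each local minimum of a band into a disk. After an isotopy, $k$ disks lie in a
row at the bottom, the bands leave them upward and form a framed braid, and at the
top there are $b$ caps and the tail. Thus $\chi(\Sg)=k-b$, and the valences of the
disks add up to $2b+1$. We arrange that the surface lies to the right of each upward
boundary strand, and we call the visible side of $\Sg$ its \emph{front}.

Color the boundary by the $\sV_{\nu_i}$, and label the surface by $\e$ and the other
regions by $1$. Each band carries an object $\sV_{\nu_i}\ot\sV_{\nu_j}^*$ of
$\MM_{1,1}$. Evaluate the braid using the braiding and twist of $\MM_{1,1}$, and the
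disks and caps using the duality maps of the $\sV_{\nu_i}$. All entries of the result
lie in $\kk[\e]$.

By Lemma~\ref{lem.alg}, this differs from the invariant of the boundary only through
the right duality maps. A disk of valence $v$ contains one left and $v-1$ right
coevaluations. A cap contains one left and one right evaluation. So the invariant of
the boundary is the above result times $t^{\vp/2}$ to the power
$$
(2b+1-k)-b=1-\chi(\Sg).
$$
The last sentence of the proposition follows from~\eqref{mdim}, because
$\sum l_{ij}=0$ for the surface framing.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.norm}}
\label{sub.proof}

We may assume that $L$ is not split and that $M_L^{\bnu}\neq0$. By homogeneity and
continuity, it is enough to treat integral classes $\phi=(k_1,\dots,k_\ell)$ that
have all $k_i\neq0$ and take distinct values on the exponents of $M_L^{\bnu}$. After
reversing components, we may assume that all $k_i>0$.

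Choose a norm-minimizing surface $S\subset E$ dual to $\phi$. Cap off inessential
boundary curves, join adjacent oppositely oriented ones by annuli, and discard
closed components, which are null-homologous in $(E,\partial E)$. Then $S$ meets
each boundary torus in coherently oriented parallel curves. No component of $S$ is
a disk, since $L$ is not split and $\ell\geq2$. So $-\chi(S)=x(\phi)$.

Give every component of $L$ the framing $N$, with $N$ so large that all $n_i>0$,
and form the cable $L'$ of Section~\ref{sub.cable}. Its exterior is
$E\cup\bigcup_i(D_i\times S^1)$, where $D_i$ is a disk with $k_i$ holes. The class
$\phi'=(1,\dots,1)$ of $L'$ restricts to $\phi$ on $E$, and it takes the value $n_i$
on the circle factor of $D_i\times S^1$.

Hence $\phi'$ is represented on $D_i\times S^1$ by a fibration over $S^1$ whose
fiber $S_i$ is an $n_i$-fold cover of $D_i$. This fiber meets each inner boundary
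torus in one longitude. On the outer torus its boundary is isotopic to that of $S$,
because both consist of coherent parallel curves dual to $\phi$. So
$\Sg=S\cup\bigcup_iS_i$ is a surface bounded by $L'$, with
\be
\label{chi}
-\chi(\Sg)=x(\phi)+\sum_in_i(k_i-1).
\ee

Now divide~\eqref{cable} by $t^{\frac\vp2\sum n_i(k_i-1)}$. By
Proposition~\ref{prop.seifert} and~\eqref{chi}, the left side has
$\deg^+\leq\frac\vp2x(\phi)$. On the right side, the distinguished term becomes
\be
\label{main}
\pm q^\ast M_L^{\bnu}(q^\ast t^{k_1},\dots,q^\ast t^{k_\ell}).
\ee
By our choice of $\phi$, its $\deg^+$ is the maximum of $\phi(\bh)$ over the
exponents $\bh$. Every other term has $\deg^+\leq C-\min_in_i$, where $C$ does not
depend on $N$. Since $n_i\to\infty$ as $N\to\infty$, these terms cannot cancel the
leading term of~\eqref{main} when $N$ is large. Therefore
$\max\phi(\bh)\leq\frac\vp2x(\phi)$. Applying this to $\phi$ and $-\phi$
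gives~\eqref{nbound}. \qed

\section{The top coefficient}

In this section $\e=0$. The ground ring is $\kk$, and the labels are $1$ and $0$.

\subsection{The limit module}

Letting $E_\circ$ and $F_\circ$ act by zero makes $\CC_0$ a full subcategory of
$\MM_{0,0}$, compatibly with tensor products and duality maps. Let
$\sV\in\MM_{1,0}$ be the reduction of $\sV_0$ at $\e=0$, with highest weight vector
$v_0$.

\begin{lemma}
\label{lem.limit}
\begin{enumerate}
\item For $N\in\MM_{0,0}$, the subspace $v_0\ot N$ generates $\sV\ot N$.
\item The reduction of $\sV_\nu$ is isomorphic to $\sV\ot W_\nu$.
\item For $A\in\CC_0$, a graded $U_0$-submodule of $\sV\ot A$ that is killed by
$E_\circ$ lies in $v_0\ot A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the weight vectors $v$ for which $v\ot N$ lies in the generated
submodule. By~\eqref{hopf}, their span is stable under the $F_i$. It contains $v_0$,
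so it is $\sV$.

(2) The reduction of $\sV_\nu$ is induced from its top degree part. That part is
isomorphic to $v_0\ot W_\nu$, which is killed by $E_\circ$. The resulting map to
$\sV\ot W_\nu$ is onto by (1), and the dimensions agree.

(3) By (2), it suffices to show that in the reduction of $\sV_\nu$ no nonzero weight
vector lying $k>0$ degrees below the top is killed by all the $E_i$. Let $\lambda$
be the highest weight of $V(\nu,a)$, and let $\mu$ be a weight $k$ degrees below it.
The Drinfeld element $u$ is $K_{2\rho}$ times the inverse of the twist. So in weight
$\mu$,
$$
q^{(\mu,\mu)}u=q^{(\mu,\mu+2\rho)-(\lambda,\lambda+2\rho)}\in\kk\,\e^k .
$$
On the other hand, write $\Theta_\eta=\sum e\ot f$. The definition of $u$ gives, in
weight $\mu$,
$$
q^{(\mu,\mu)}u=\sum_\eta q^{-2(\mu,\eta)-(\eta,\eta)}\sum\pm S(f)\,e .
$$
Let $\eta$ have degree $j$. The scalar contributes $q^{-2ja}$, the element
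$S(f)\in K_\eta U^-$ contributes $q^{ja}$, and $e$ is $q^{ja}$ times the
corresponding rescaled element. These factors cancel. Hence, on this weight space of
$\sV_\nu$,
$$
1+\sum f'e'\in\kk\,\e^k,
$$
where the $f'$ lie in $U^-$ and the $e'$ are nonempty monomials in the rescaled
$E_i$. At $\e=0$ the right side vanishes, while the left side fixes every vector
killed by all the $E_i$.
\end{proof}

For a module $N$, write $N_k$ for its part of degree $k$.

\begin{lemma}
\label{lem.port}
Let $N\in\MM_{0,0}$ have integer degrees, and suppose that $E_\circ$ acts on it by
zero. Let $A\in\CC_0$, and let $p:\sV\ot N\to\sV\ot A$ be a morphism. Then $p$
vanishes on $\sV\ot N_k$ for $k<0$, and on $\sV\ot N_0$ it equals $\id\ot\pi$ for a
$U_0$-linear map $\pi:N_0\to A$.
\end{lemma}

\begin{proof}
The $U_0$-submodule $v_0\ot N$ is killed by $E_\circ$. By Lemma~\ref{lem.limit}(3),
we have $p(v_0\ot w)=v_0\ot\pi(w)$ for a $U_0$-linear map $\pi:N\to A$, and $\pi$
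vanishes outside degree $0$. The subspace $N_{\leq0}$ is a submodule of $N$. Since
$F_\circ$ lowers degrees, $\pi:N_{\leq0}\to A$ is a morphism in $\MM_{0,0}$. The
morphisms $p$ and $\id\ot\pi$ agree on $v_0\ot N_{\leq0}$. By
Lemma~\ref{lem.limit}(1) they agree on $\sV\ot N_{\leq0}$.
\end{proof}

For $Y\in\MM_{1,1}$ and $y\in\{0,1\}$, let $Y^{(y)}\in\MM_{y,y}$ be $Y$ with
$E_\circ$ multiplied by $y$. This operation preserves tensor products and duality
maps.

\begin{lemma}
\label{lem.slide}
For $Y\in\MM_{1,1}$ and $M\in\MM_{y,z}$, the map
$$
\sigma=\tau\HH\Theta:Y^{(y)}\ot M\to M\ot Y^{(z)},
$$
in which $\Theta$ uses the original action on $Y$, is an isomorphism in $\MM_{y,z}$.
It is natural and multiplicative in both $Y$ and $M$. If $y=z=1$ it is the braiding
of $U$-modules, and if $M\in\CC_0$ it is the braiding of $U_0$-modules.
\end{lemma}

\begin{proof}
Only $U^-$ and the weights act on $M$ in $\HH\Theta$. So the usual proofs of
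invertibility, naturality, multiplicativity, and commutation with all generators
other than $E_\circ$ do not use the changed relation.

The commutator of $E_\circ$ with an element of $U^-$ is the sum of a term in
$U^-K_\circ$ and a term in $U^-K_\circ^{-1}$. In $U_{y,z}$ these terms are multiplied
by $y$ and $z$. By the triangular decomposition of $U$, they match the two terms
of~\eqref{theta} separately. Therefore, in $U\ot U_{y,z}$,
$$
\Theta\,(yE_\circ\ot K_\circ+1\ot E_\circ)
=(zE_\circ\ot K_\circ^{-1}+1\ot E_\circ)\,\Theta,
$$
which says that $\sigma$ commutes with $E_\circ$. If $M\in\CC_0$, then $F_\circ$ acts
on it by zero, so only the $\Theta_\eta$ of degree $0$ contribute.
\end{proof}

Consequently a diagram colored in $\MM_{1,1}$ can be moved freely in front of any
labeled planar diagram. Its crossings with the planar diagram are evaluated by
$\sigma^{\pm1}$.

\subsection{Webs on a Seifert surface}
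\label{sub.webs}

A \emph{web} on a surface $\Sg\subset S^3$ is a $\CC_0$-colored ribbon graph $s$
lying in the interior of $\Sg$. Crossings, seen from the front, are allowed as
coupons. As a ribbon graph in $S^3$, it has an evaluation $\langle s\rangle$.

Fix a base point on $\partial\Sg$, attach a tail there, and color the boundary by
$\sV$. Choose disjoint properly embedded arcs that are transverse to $s$ and cut
$\Sg$ into disks. This presents $\Sg$ as a ribbon graph in $\MM_{1,1}$. An arc
crossed by strands of total color $A$ gives a band colored by
$$
I(A)=\sV\ot A\ot\sV^*,
$$
and each disk gives a coupon, colored by the planar diagram that it contains. The
value of this ribbon graph lies in
$\mathrm{Hom}(\mathbf 1,\sV\ot\sV^*)=\mathrm{End}(\sV)=\kk$. We call it $Z(\Sg,s)$.

Adding an arc writes one coupon as a composite of two, so it does not change the
value. Any two systems of arcs are related by adding and removing arcs, where we
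allow parallel and inessential arcs. Hence $Z(\Sg,s)$ depends only on the isotopy
class of the based surface with its web. It is linear in the coupons of $s$, and for
a disk it equals $\langle s\rangle$.

Let $L=\partial\Sg$ have the surface framing. Let $s_L$ be the web obtained by
pushing $L$ into $\Sg$ and coloring it by the $W_{\nu_i}$. By
Lemma~\ref{lem.limit}(2), at $\e=0$ the diagram in the proof of
Proposition~\ref{prop.seifert} becomes the diagram of $(\Sg,s_L)$, except that the
strand $W_{\nu_1}$ runs up the tail. Closing that strand multiplies the value by
$\dim_qW_{\nu_1}$. Thus
\be
\label{topZ}
Z(\Sg,s_L)=\text{the coefficient of $t^{-\vp\chi(\Sg)/2}$ in }M_L^{\bnu}(t,\dots,t).
\ee
In particular $Z(\Sg,\emptyset)=\tp_\fg(\Sg)$ for every base point.

\subsection{Murasugi sums}

Let $\Sg=\Sg_1\cup_D\Sg_2$ be a Murasugi sum along a $2n$-gon $D$, with $\Sg_1$ on
the front side of $D$. Let $e_1,\dots,e_n$ be the sides of $D$ along which
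$\Sg_1\setminus D$ is attached. Put the base point on
$\partial\Sg\cap\partial\Sg_2$.

Draw $\Sg_2$ so that $D$ is flat, faces the reader, and overlaps nothing else.
Shrink $\Sg_1\setminus D$ into a small ball $B$ in front of the center of $D$,
except for $n$ flat radial bands, which we call \emph{legs}. The $i$th leg passes in
front of $D$, crosses its boundary next to $e_i$, turns around in the plane, and is
attached to $e_i$ from the outside. Any twisting of the legs is pushed into $B$.

Let $s$ be a web on $\Sg$ that runs along the $i$th leg, toward $e_i$, with total
color $A_i$. Let $s_B$ be its part in $B$. For a morphism
$T:\mathbf 1\to A_1\ot\dots\ot A_n$ of $\CC_0$, let $s[T]$ be the following web on
$\Sg_2$. Replace $s_B$ by the coupon $T$, and project this coupon and the strands on
the legs into $D$, in front of $s\cap D$. By construction,
\be
\label{project}
\bigl\langle s[\langle s_B\rangle]\bigr\rangle=\langle s\rangle .
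\ee

\begin{proposition}
\label{prop.front}
There is a morphism $T$, depending only on $\Sg\cap B$ and $s_B$, such that
$$
Z(\Sg,s)=Z(\Sg_2,s[T]).
$$
\end{proposition}

\begin{proof}
Include the $e_i$ and the cocores of the legs among the cutting arcs. The part of
the surface in $B$ evaluates to a morphism of $U$-modules
$$
\widetilde T:\mathbf 1\to I(A_1)\ot\dots\ot I(A_n).
$$
By Lemma~\ref{lem.slide}, we may draw this coupon and the legs in front of the
planar diagram of $D$, whose interior has label $0$. There the $i$th leg has color
$N^i=I(A_i)^{(0)}$, on which $E_\circ$ acts by zero. The place where this leg crosses
the boundary of $D$ and is attached to $e_i$ is a morphism
$$
p_i=(\id_{\sV\ot A_i}\ot\mathrm{ev})\circ\sigma^{-1}:\sV\ot N^i\to\sV\ot A_i .
$$
Lemma~\ref{lem.port} applies to $p_i$ and gives a map $\pi_i:N^i_0\to A_i$.

Now regard the whole picture as a planar diagram of $U_0$-modules, and decompose
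each leg according to its degree $k_i$. A crossing of a leg with a strand of $s$ is
the braiding of $U_0$-modules, so it preserves $k_i$. Since $\widetilde T$ has
weight zero, only terms with $\sum k_i=0$ occur. By Lemma~\ref{lem.port}, every term
with some $k_i<0$ vanishes. Only the term $k_1=\dots=k_n=0$ remains.

In that term the legs are colored by the objects $N^i_0$ of $\CC_0$, and
$p_i=\id\ot\pi_i$. So it is the diagram of $\Sg_2$ with a web. Sliding each $\pi_i$
along its leg turns this web into $s[T]$, where $T$ is $\pi_1\ot\dots\ot\pi_n$
applied to the component of $\widetilde T$ in $N^1_0\ot\dots\ot N^n_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.murasugi}]
After exchanging the names of the summands if necessary, $\Sg_1$ is in front. For
the empty web, the morphism $T$ of Proposition~\ref{prop.front} is a scalar, and
$\tp_\fg(\Sg)=T\cdot\tp_\fg(\Sg_2)$. The same formula with $\Sg_2$ replaced by $D$
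gives $T=\tp_\fg(\Sg_1)$.
\end{proof}

\subsection{Fiber surfaces}

Put $\kappa_+=q^{\gamma}$ and $\kappa_-=(-1)^\vp q^{-\gamma}$. Let $H_\pm$ be the Hopf
band whose boundary components have linking number $\pm1$. Its core has framing
$\mp1$.

\begin{lemma}
\label{lem.hopf}
If $s$ is the core of $H_\pm$ colored by $W_\nu$, then
$Z(H_\pm,s)=\kappa_\pm\langle s\rangle$.
\end{lemma}

\begin{proof}
Color the first boundary component by $V(0,a)$ and the second by $V(\nu,a)$. Then
$s_L$ is isotopic to $s$. By (K3), the two framings contribute
$\theta_\nu^{\mp1}q^{\mp2(\xi,\xi)a^2\pm\gamma}$ to $c_1(L)$. By (K1) and (K4), with
$\lambda+\rho=\rev+a\xi$, the linking contributes
$$
q^{\pm2(\xi,\xi)a^2}\,t^{\pm\vp/2}\,\dim_qW_\nu
\prod_{\beta\in\Phi^+_{\bar1}}\bigl(1-q^{\mp2(\rev,\beta)}t^{\mp1}\bigr).
$$
Since $\sum_\beta(\rev,\beta)=0$, the coefficient of $t^{\vp/2}$ in $c_1(L)$ is
$\kappa_\pm\theta_\nu^{\mp1}\dim_qW_\nu=\kappa_\pm\langle s\rangle$. Now
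use~\eqref{topZ}.
\end{proof}

By the theorem of Giroux and Goodman~\cite{GG}, the fiber surface of a fibered link
in $S^3$ can be obtained from a disk by plumbing and deplumbing Hopf bands, through
fiber surfaces. Plumbing a Hopf band along a given arc on either side of a fiber
surface gives the same link, and hence isotopic fibers. So we may always plumb on
the front.

\begin{proposition}
\label{prop.fiber}
Let $\Sg$ be a fiber surface, and let $n_\pm$ be the net number of copies of $H_\pm$
used in such a sequence. For every web $s$ and every base point,
$$
Z(\Sg,s)=\kappa_+^{n_+}\kappa_-^{n_-}\,\langle s\rangle .
$$
\end{proposition}

\begin{proof}
Say that a surface has \emph{type} $\kappa$ if $Z(\Sg,s)=\kappa\langle s\rangle$ for
all webs and base points. A disk has type $1$. It suffices to show that if $\Sg$ is
obtained from $\Sg_2$ by plumbing $H_\pm$ on the front, then $\Sg_2$ has type
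$\kappa$ if and only if $\Sg$ has type $\kappa\kappa_\pm$. On either surface, the
base point can be slid along the boundary into $\partial\Sg\cap\partial\Sg_2$.

Since $\CC_0$ is semisimple, every web on $\Sg$ can be expanded, in the same way for
$Z$ and for $\langle\,\cdot\,\rangle$, as a linear combination of webs $s$ that meet
the new band in a single strand with a simple color $W_\nu$. For such a web, both
$\langle s_B\rangle\neq0$ and the morphism $T$ of Proposition~\ref{prop.front} lie in
the line $\mathrm{Hom}(\mathbf 1,W_\nu\ot W_\nu^*)$. So $T=c\,\langle s_B\rangle$,
where the scalar $c$ does not depend on $\Sg_2$ or on $s\cap\Sg_2$.

To find $c$, take $\Sg_2=D$ and let $s$ be the core. Equation~\eqref{project} and
Lemma~\ref{lem.hopf} give $c=\kappa_\pm$. Hence in general
$$
Z(\Sg,s)=\kappa_\pm Z(\Sg_2,s'),\qquad s'=s[\langle s_B\rangle],\qquad
\langle s'\rangle=\langle s\rangle .
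$$
This shows that if $\Sg_2$ has type $\kappa$, then $\Sg$ has type $\kappa\kappa_\pm$.
For the converse, apply the same formula to webs contained in $\Sg_2$, for which
$\nu=0$ and $s'=s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.fibered}}

For (b), we have $n_++n_-=2g$, and the surface framing of a knot is the
$0$-framing. By Proposition~\ref{prop.seifert} and~\eqref{topZ}, the coefficient of
$t^{\vp g}$ in $J_{K,V}$ is $Z(\Sg,s_K)/\dim_qW_\nu$. Proposition~\ref{prop.fiber}
now gives~\eqref{topknot}.

For (a), recall from~\cite{Th} that the fibered classes are the integral points of
open cones on which $x$ is linear, and that fibers minimize the norm. So we may move
$\phi$ within its cone and reverse components to arrange that all $k_i>0$. In the
construction of Section~\ref{sub.proof}, take $S$ to be a fiber. The fibrations of
$E$ and of the pieces $D_i\times S^1$ then fit together, so $L'$ is a fibered link
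with fiber $\Sg$.

By~\eqref{topZ} and Proposition~\ref{prop.fiber}, the coefficient of
$t^{-\vp\chi(\Sg)/2}$ in $M_{L'}(t,\dots,t)$ is $\pm q^\ast\langle s_{L'}\rangle$. This
equals $\pm q^\ast\langle L\rangle_{\bnu}$, because the extra parallel copies have the
trivial color in $\CC_0$. For large $N$, only the distinguished term
of~\eqref{cable} contributes in this degree. By~\eqref{chi}, the coefficient of
$t^{\vp x(\phi)/2}$ in~\eqref{main} is therefore $\pm q^\ast\langle L\rangle_{\bnu}$.

Let $\bh$ be an exponent with $\phi(\bh)=\frac\vp2x(\phi)$. By
Theorem~\ref{thm.norm}, the linear function $\psi\mapsto\psi(\bh-\frac\vp2\bh_\phi)$
has a local maximum at $\phi$, so $\bh=\frac\vp2\bh_\phi$. Thus the coefficient at
this exponent is $\pm q^\ast\langle L\rangle_{\bnu}$. It is nonzero because
$\langle L\rangle_{\bnu}$ equals $\prod_i\dim W_{\nu_i}$ at $q=1$. Finally, $-\phi$ is
also fibered, which gives equality in~\eqref{nbound}. \qed

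\end{document}
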